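# Quasipatterns from two hexagonal lattices at a prescribed parameter value or a prescribed angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady Swift–Hohenberg equation has quasipattern solutions built from two hexagonal lattices rotated by an angle $\alpha$. In the known existence theorems, $\alpha$ satisfies Diophantine conditions, and the bifurcation parameter $\mu$ is small and lies in a set with gaps. We show that either $\mu$ or $\alpha$ can be prescribed. For *every* small $\mu$ of the appropriate sign, super-hexagons and hexa-rolls with the critical wavenumber exist for a set of angles whose measure becomes full as $\mu\to0$. For *every* $\mu>0$ other than $1$, however large, small quasipatterns exist for almost every angle. The exception $\mu=1$ is necessary when there is a quadratic nonlinearity. For *every* angle, with no Diophantine condition, quasipatterns with two wavenumbers exist for almost every $\mu\in(0,1)$. All these solutions have exponentially decaying Fourier coefficients.

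**Key words.** Quasipatterns, small divisors, Swift–Hohenberg equation.

**AMS subject classifications.** 35B36, 37K55, 52C23

## 1. Introduction

A fluid layer shaken vertically at two frequencies can form standing waves that look like two hexagonal patterns laid on top of each other. Depending on their relative angle, the result is a periodic superlattice [11] or a quasipattern [7]. Periodic patterns can be treated by Lyapunov–Schmidt reduction. Quasipatterns cannot, because their wave vectors accumulate on the critical circle and produce small divisors.

The usual setting for this problem is the steady Swift–Hohenberg equation on the plane,
$$(1+\Delta)^2u-\mu u+\chi u^2+u^3=0. \tag{1.1}$$
For $\chi=0$, Braaksma, Iooss and Stolovitch [5] obtained quasipatterns with eight-fold and higher symmetry, and Iooss [8] treated two hexagonal lattices at almost any angle $\alpha$. Iooss and Rucklidge [9] allowed $\chi\ne0$. They found superposed hexagons (*super-hexagons*) with equal and unequal amplitudes, and superposed hexagons and rolls (*hexa-rolls*), using the method of [8] for the small divisors.

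In these results the angle is chosen first, subject to Diophantine conditions. Solutions then exist for a set of small amplitudes of asymptotically full measure. This leaves open whether there is a quasipattern at any given value of $\mu$, and it says nothing away from onset. Melbourne, Rademacher, Rink and Zelik [14] construct quasicrystalline solutions of the evolution equation for all $\mu>0$, but do not show that any of them is steady.

We construct steady quasipatterns in three situations, summarized in Table 1.

1. **Onset (O).** Both lattices have wavenumber $1$, and $\mu$ is any small number of the appropriate sign. This contains the almost-everywhere statement of [8, 9] for super-hexagons and hexa-rolls (Remark 4.4).
2. **Twist (T).** Any $\mu>0$ with $\mu\neq1$ is given. The wave vectors lie near the neutral circle $|\mathbf k|^2=1+\sqrt\mu$.
3. **Stretch (S).** Any angle is given, including the periodic, resonant and Liouville angles. One lattice lies near each of the circles $|\mathbf k|^2=1\pm\sqrt\mu$.

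| Family | Prescribed | Quasipatterns exist for | Earlier results |
|---|---|---|---|
| (O) | every small $\mu$ | all $\alpha$ outside a set of measure $o(1)$ | most small $\mu$ [8, 9] |
| (T) | every $\mu>0$, $\mu\ne1$ | almost every $\alpha$ | New |
| (S) | every $\alpha$ | almost every $\mu\in(0,1)$ | New |

*Table 1. Summary of Theorems 4.2 and 4.3.*

Our proof does not use the small divisor results of [5, 8]. It follows the Newton scheme of Craig and Wayne [6] and Bourgain [3], with each truncated problem solved exactly, as in [1]. The linear estimates follow the strategy of Bourgain, Goldstein and Schlag [4], developed further by Liu [13], which combines Cartan's estimate with a sublinear bound on the number of resonances. The closest nonlinear work of this kind that we know is that of Wang [15], on spatially quasiperiodic standing waves of the Schrödinger equation. There all the frequencies are free parameters.

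Here the wave vectors are tied to the hexagonal geometry, and only one parameter is free. Two steps deal with this. First, we get the sublinear bound from a single Diophantine inequality, by showing that the resonant curves contain no almost straight pieces and adapting Jarník's argument [10] for lattice points on convex curves. Second, we apply Cartan's estimate directly along the one-parameter family.

We state the problem in Section 2, derive amplitude equations in Section 3, and continue their solutions to solutions of (1.1) in Section 4. Section 5 concludes. The linear estimates are proved in three appendices.

## 2. Statement of the problem

### 2.1. Quasilattices

Identify $\mathbb R^2$ with $\mathbb C$ and let $\omega=e^{2\pi i/3}$. We identify $m\in\mathbb Z^4$ with $(a,b)=(m_1+m_2\omega,\ m_3+m_4\omega)$, write $|m|=\max|m_i|$, and set
$$\mathbf k(m)=\kappa(a+\zeta b),\qquad \zeta=\lambda e^{i\alpha}.$$
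The two lattices have wavenumbers $\kappa$ and $\kappa\lambda$. For $j=1,2,3$ let $e_j=(\omega^{j-1},0)$ and $e_{j+3}=(0,\omega^{j-1})$. Put $\mathcal K=\{\pm e_1,\dots,\pm e_6\}$ and $\mathbf k_j=\mathbf k(e_j)$.

The linear part of (1.1) has symbol $P(\mathbf k)=(1-\mathbf k\cdot\mathbf k)^2-\mu$. The growth rate $\nu_j=-P(\mathbf k_j)$ takes one value $\nu$ for $j\le3$ and one value $\nu'$ for $j\geq4$. Given small $\nu,\nu'$, each family has one free parameter $s$.

* **(O)** $\kappa=\lambda=1$, $\mu=\nu=\nu'$, and $s=\alpha\in(0,\pi/3)$.
* **(T)** $\mu>0$ is fixed, $\mu\neq1$, $\kappa^2=1+\sqrt{\mu-\nu}$, $\kappa^2\lambda^2=1+\sqrt{\mu-\nu'}$, and $s=\alpha\in(0,\pi/3)$.
* **(S)** $\alpha$ is fixed and $s=\lambda\in(0,1)$. Here $\kappa^2$ is the simple root near $2/(1+\lambda^2)$ of $\kappa^2(1-\lambda^2)(2-\kappa^2-\kappa^2\lambda^2)=\nu-\nu'$, and $\mu=\nu+(1-\kappa^2)^2$.

At $\nu=\nu'=0$, the value of $P(\mathbf k(m))$ is
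$$P^0(m)=\kappa^4\big(|a+\zeta b|^2-1\big)\big(|a+\zeta b|^2-\tau\big),\qquad \tau=2\kappa^{-2}-1. \tag{2.1}$$
We have $\tau=1$ in (O), $0<|\tau|<1$ in (T), and $\tau=\lambda^2$ in (S).

Fix a compact interval $I$ of values of $s$ on which $P^0\ne0$ on $(\mathcal K+\mathcal K)\setminus\mathcal K$. The proof of Lemma 2.1 shows that only finitely many $s$ must be avoided. The number $\mu$ and the two components of $\mathbf k(m)$ extend holomorphically to a fixed neighborhood of $I$, uniformly in small $\nu,\nu'$.

For $0<\gamma\le1$, our Diophantine condition is
$$|a+\zeta b|\ge\gamma|b|^{-6/5}\quad\text{for all }a,b\in\mathbb Z[\omega],\ b\ne0. \tag{2.2}$$
It implies that $\mathbf k$ is injective.

**Lemma 2.1.** *(i) The $s\in I$ for which (2.2) fails have measure at most $C\gamma$.*

*(ii) The $s\in I$ with $|P^0(m)|<N^{-20}$ for some $m\notin\mathcal K$, $|m|\le N$, have measure at most $C/N$.*

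*Proof.* (i) The point $\zeta(s)$ moves along a circle or a line with speed close to $1$. Distinct fractions $-a/b$ with $2^j\le|b|<2^{j+1}$ are at least $4^{-j-1}$ apart. So the path meets $O(4^j)$ of the discs of radius $\gamma2^{-11j/5}$ centered at these fractions. Now sum over $j$.

(ii) In (O) and (T), each bracket in (2.1) is a constant plus $2|a||b|\cos(\alpha+\text{const})$. If $ab=0$ it is bounded away from zero, because $m\notin\mathcal K$. Otherwise $|a||b|\ge1$. In (S), each bracket is a polynomial of degree at most $2$ in $\lambda$ whose constant or quadratic coefficient is a nonzero integer. In all cases, for large $N$, the bracket has modulus below $N^{-10}$ on a set of measure $O(N^{-5})$. There are $O(N^4)$ values of $m$. ∎

### 2.2. Functions on the quasilattice and symmetries

We look for solutions
$$u(\mathbf x)=\sum_{m\in\mathbb Z^4}U_m\,e^{i(\mathbf k(m)\cdot\mathbf x+m\cdot\phi)},\qquad U_{-m}=U_m\in\mathbb R. \tag{2.3}$$
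The phases $\phi\in\mathbb R^4$ translate the two lattices independently. We call $u$ a quasipattern if its wave vectors generate a non-discrete group. With products denoting convolutions, (2.3) solves (1.1) for every $\phi$ if
$$F(U):=PU+\chi U^2+U^3=0,\qquad (PU)_m=P(\mathbf k(m))U_m .$$

For super-hexagons, $X$ denotes the space of even complex sequences. For hexa-rolls, it denotes the even sequences supported in $\{m_4=0\}$. In both cases $F$ preserves $X$.

Fix $\beta=0.99$, $\theta=0.995$ and $\sigma=10^{-5}$. We use the algebra norms
$$\|U\|_\rho=\sum|U_m|e^{\rho|m|},\qquad \|U\|_*=\sum|U_m|e^{|m|+3|m|^\theta}\le\|U\|_4 .$$

An *$L$-cube* is a translate of $\Lambda_L=\{|m|\le L\}$. The *scales* are the integers obtained from $2$ by iterating $L\mapsto L^+=\lceil L^{6/5}\rceil$. We put $c_L=1+L^{\theta-1}$.

## 3. Amplitude equations

Let $\varepsilon>0$ be small, with $\nu,\nu'=O(\varepsilon)$ and $\chi$ bounded. Let $M_0<M_1<\cdots$ be consecutive scales, and set
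$$N_n=\lceil\exp(M_n^{\sigma/4})\rceil,\qquad r_n=e^{-M_n},\qquad \rho_n=c_{M_n}.$$
We take $M_0$ minimal such that $N_0\ge(\log\varepsilon)^2$. Then $M_0\le(\log|\log\varepsilon|)^C$, so $N_n$ and $e^{M_n}$ are $\varepsilon^{-o(1)}$ for each fixed $n$.

Let $I_0$ be the set of $s\in I$ that satisfy (2.2) and are not excluded by Lemma 2.1(ii) with $N=N_0$. Let $\Omega_0$ be its complex $r_0$-neighborhood. On $\Omega_0$,
$$|P(\mathbf k(m))|\ge N_0^{-20}-CN_0^4(\varepsilon+r_0)\ge N_0^{-21}\qquad(m\in\Lambda_{N_0}\setminus\mathcal K).$$

We first solve $F=0$ on $\Lambda_{N_0}$. Write $U=v+W\in X$, where $v$ is supported in $\mathcal K$ with $v_{\pm e_j}=z_j$, and $W$ is supported in $\Lambda_{N_0}\setminus\mathcal K$. Let $Q$ denote restriction to the latter set. For complex $|z_j|\le C\varepsilon$, the equation $W=-P^{-1}Q(\chi U^2+U^3)$ is a contraction in $\|\cdot\|_4$. Its solution is holomorphic in $(z,s)$, and
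$$W=-\chi P^{-1}Qv^2+O(\varepsilon^{3-o(1)})=O(\varepsilon^2).$$

The equations on $\mathcal K$ become
$$0=-\nu_jz_j+2\chi z_{j'}z_{j''}+z_j\sum_i g_{ji}z_i^2+R_j, \tag{3.1}$$
where $\{j,j',j''\}$ is $\{1,2,3\}$ or $\{4,5,6\}$, $R_j=O(\varepsilon^{4-o(1)})$, and
$$g_{jj}=3-2\chi^2\Big(\frac2{P^0(0)}+\frac1{P^0(2e_j)}\Big),$$
$$g_{ji}=6-4\chi^2\Big(\frac1{P^0(0)}+\frac1{P^0(e_j-e_i)}+\frac1{P^0(e_j+e_i)}\Big)\qquad(i\ne j).$$
The last fraction is omitted when $e_j+e_i\in\mathcal K$.

If $z_j=z_{j'}=z_{j''}=0$, then by uniqueness $U$ is supported on the other lattice, so $R_j=0$. The Schwarz lemma gives
$$|R_j|\le\varepsilon^{3-o(1)}\big(|z_j|+|z_{j'}|+|z_{j''}|\big). \tag{3.2}$$

**Remark 3.1.** In (O), $g_{jj}=3-\frac{38}9\chi^2$. The coefficients printed in Appendix E of the arXiv version of [9] exceed ours by $2\chi^2$, owing to the weight given to the mean mode. The differences $g_{44}-g_{j4}$ agree.

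## 4. Solutions of the bifurcation equations

We put $z_j=\varepsilon_jZ_j$, divide (3.1) by $\varepsilon_j|\nu_j|$, and let $\varepsilon\to0$. In each case below, $\varepsilon^2\le\varepsilon_j\le\varepsilon$ and $|\nu_j|\ge c\varepsilon^2$. By (3.2), the scaled system is within $O(\varepsilon^{1/2})$ of its limit.

By a *branch* we mean one of the following real solutions of a limit system, with invertible Jacobian throughout $I$. For hexa-rolls, $Z_5=Z_6=0$ and there are four equations. In family (O), these branches are the ones found in [9]. We write $J$ for a square matrix of ones.

### 4.1. Super-hexagons

Let $\chi\neq0$ be fixed. Take $\varepsilon_j=\varepsilon$, $\nu=2\chi A\varepsilon$ and $\nu'=2\chi A'\varepsilon$, where $AA'\ne0$ and, in (O), $A=A'$. The limit system is $Z_{j'}Z_{j''}=AZ_j$ for $j\le3$, and the same with $A'$ for $j\ge4$. It has the solution $Z=(A,A,A,A',A',A')$. The Jacobian blocks $A(J-2)$ and $A'(J-2)$ are invertible.

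### 4.2. Hexa-rolls

Let $\chi\ne0$ be fixed and suppose $g_{44}\ne0$ on $I$. Take $\varepsilon_4=\varepsilon$ and $\nu'=\varepsilon^2\operatorname{sign}g_{44}$. With either scaling below, the fourth limit equation has the simple root $Z_4=|g_{44}|^{-1/2}$, and the Jacobian is block triangular.

*Equal growth rates.* Take $\nu=\nu'$ and $\varepsilon_j=\varepsilon^2$ for $j\le3$. The other equations are
$$2\chi Z_{j'}Z_{j''}=d_jZ_j,\qquad d_j=(g_{44}-g_{j4})Z_4^2.$$
Assume, as in [9], that $d_1,d_2,d_3$ are nonzero and of one sign on $I$. Then $Z_j=\operatorname{sign}(d_1)\sqrt{d_{j'}d_{j''}}/(2\chi)$ is a solution. Multiplying the Jacobian block on both sides by $\operatorname{diag}(Z_j)$ gives $2\chi Z_1Z_2Z_3(J-2)$, which is invertible.

*Unequal growth rates.* In (T) and (S) the sign condition can be avoided. Take $\nu=2\chi\varepsilon^{3/2}$ and $\varepsilon_j=\varepsilon^{3/2}$ for $j\le3$. The equations are $Z_{j'}Z_{j''}=Z_j$, with solution $Z_j=1$ and Jacobian block $J-2$.

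### 4.3. Small or zero quadratic coefficient

Take $\chi=\chi_0\varepsilon$, $\nu=\nu'=\nu_0\varepsilon^2$ and $\varepsilon_j=\varepsilon$. The limit system is
$$2\chi_0Z_{j'}Z_{j''}+Z_j\Big(6\sum_iZ_i^2-3Z_j^2-\nu_0\Big)=0.$$
Substitution verifies the following solutions from [9].

| Pattern | $Z$ | $\nu_0$ |
|---|---|---|
| Super-hexagons | all $Z_j=1$ | $33+2\chi_0$ |
| Unequal super-hexagons | $Z_{1,2,3}=1$, $Z_{4,5,6}=\frac23\chi_0-1$ | $33-22\chi_0+8\chi_0^2$ |
| Balanced hexa-rolls, type 1 | $Z_{1,2,3}=1$, $Z_4^2=1-\frac23\chi_0>0$ | $21-2\chi_0$ |
| Balanced hexa-rolls, type 2 | $Z_{1,2}=1$, $Z_3=-\frac23\chi_0$, $Z_4^2=1+\frac49\chi_0^2$ | $15+4\chi_0^2$ |

At $\chi_0=0$, the Jacobian is similar to $12J-6$ on the nonzero amplitudes and equals $3$ on a zero amplitude. Its determinant is therefore a nonzero polynomial in $\chi_0$. We exclude its roots, and the values of $\chi_0$ where $\nu_0Z_4=0$. These are finitely many nonzero values.

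### 4.4. Higher orders

Fix a branch and $\gamma$, and let $\varepsilon$ be small enough, depending on both. The implicit function theorem solves (3.1) with $z_j=\varepsilon_j(Z_j+O(\varepsilon^{1/2}))$, holomorphically on $\Omega_0$. Undoing the scaling shows that the inverse Jacobian of (3.1) is $O(\varepsilon^{-3})$. Call the resulting sequence $U^{(0)}$. It satisfies $\|U^{(0)}\|_4\le C\varepsilon$.

#### The linearized operator

For $q\in\mathbb R^2$ and a sequence $V$, define the matrix
$$H(q)(x,y)=P(q+\mathbf k(x))\,\delta_{xy}+V_{x-y},\qquad x,y\in\mathbb Z^4 .$$
The derivative $F'(U)$ is $H(0)$ with $V=2\chi U+3U^2$. Write $H_\Lambda$ for the restriction to a cube $\Lambda$, and $G_\Lambda=H_\Lambda^{-1}$. An $L$-cube is *good* if $G_\Lambda$ exists and
$$|G_\Lambda(x,y)|\le\exp(L^\beta-c_L|x-y|)\quad\text{for all }x,y\in\Lambda, \tag{4.1}$$
and *bad* otherwise. It is *nearly good* if (4.1) holds with an extra factor $2$. An $L$-cube, or a matrix on it, is *resonant* if the matrix has no inverse of $\ell^2$ operator norm at most $\exp(L^{4/5})$.

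The following is proved in Appendices A–C.

**Proposition 4.1.** *Let $\kappa,\lambda>0$ and $\mu$ range over compact sets. For each $\gamma$ there are $\delta>0$ and $L_*$ such that the following holds whenever (2.2) is satisfied, $V$ is real and even with $\|V\|_*\le\delta$, $q\in\mathbb R^2$, and $L\ge L_*$ is a scale.*

*(i) An $L$-cube is good if it contains no resonant $L'$-cube for any scale $L'\in[L^{1/343},L]$.*

*(ii) Let $\xi\in\mathbb R^2$ be a unit vector. Let $\hat H(t)$ be holomorphic for $|t|<2$ and real symmetric for real $t$, with*
$$\|\hat H(t)-H_{\Lambda_L}(q+t\xi)\|\le\exp(-L^{\sigma/5}).$$
*Then the $t\in[-1,1]$ for which $\hat H(t)$ is resonant have measure at most $\exp(-L^{1/50})$.*

#### The induction

Let $\Pi$ be the orthogonal projection onto the sequences that are supported in $\mathcal K$ and orthogonal to $X$. Adding $\Pi$ to $F'$ removes the neutral translation modes and changes nothing on $X$.

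We construct closed sets $I_0\supset I_1\supset\cdots$ and sequences $U^{(n)}\in X$ supported in $\Lambda_{N_n}$. Each $U^{(n)}$ is holomorphic on the complex $r_n$-neighborhood $\Omega_n$ of $I_n$ and real for real $s$. On $\Omega_n$ they satisfy:

* **(a)** $F(U^{(n)})=0$ on $\Lambda_{N_n}$.
* **(b)** $\|U^{(n)}-U^{(n-1)}\|_{\rho_n}\le\exp(-N_{n-1}^{3/4})$ if $n\ge1$.
* **(c)** The restriction of $F'(U^{(n)})+\Pi$ to $\Lambda_{N_n}$ has an inverse with entries at most $T_ne^{-\rho_n|x-y|}$, where $T_n=\varepsilon^{-4}e^{M_n}$.

For $n=0$ only (c) remains to be checked. Use the matrix algebra norm $\max_x\sum_y|A(x,y)|e^{2|x-y|}$. The block outside $\mathcal K$ has an inverse of norm at most $2N_0^{21}$. The Schur complement on $\mathcal K$ preserves $X$ and its orthogonal complement. On the first it is the Jacobian of (3.1), and on the second it is $1+O(\varepsilon)$. So the full inverse is $O(\varepsilon^{-3})$, which gives (c).

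Assume (a)–(c) up to step $n$. Put $M=M_n$ and $V^{(j)}=2\chi U^{(j)}+3(U^{(j)})^2$. Since $3t^\theta\le tM_j^{\theta-1}+CM_j$ for $t\ge0$, property (b) gives
$$\|U^{(j)}-U^{(j-1)}\|_*\le\exp(-N_{j-1}^{2/3}).$$
These bounds sum to $O(\varepsilon^{10})$. Hence $U^{(j)}$ and $V^{(j)}$ are $O(\varepsilon)$ in both $\|\cdot\|_*$ and $\|\cdot\|_{\rho_j}$, uniformly in $j\le n$.

**Step 1: removing parameters.** Let $V^\flat=V^{(n-80)}$ if $n\ge80$, and $V^\flat=0$ otherwise. Then
$$\|V^{(n)}-V^\flat\|_0\le e^{-10M}.$$
For $n\geq80$ this follows from (b), and for $n<80$ from $e^{M_n}=\varepsilon^{-o(1)}$. Also $(5/6)^{80}<\sigma/8$, so $r_{n-80}\ge N_n^{-1/2}$ when $n\ge80$. In either case $V^\flat$ is holomorphic and bounded on the $N_n^{-1/2}$-neighborhood of $I_n$.

Let $I_{n+1}$ consist of the $s\in I_n$ for which, with $V=V^\flat(s)$ and $q=0$, there is no resonant $L$-cube with scale $L\in[M^{1/343},M]$ and center $m$ satisfying $N_n/4\le|m|\le N_{n+1}$.

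Fix $L$ and $m$, and suppose this cube is resonant at $s_*\in I_n$. Then $q:=\mathbf k(m)|_{s=s_*}$ is $O(M)$, since otherwise the diagonal dominates. Hence $|b|$ is comparable to $|m|$. At $s_*$ we therefore have
$$\partial_s\mathbf k(m)=\frac{\partial_s\kappa}{\kappa}\,q+\kappa(\partial_s\zeta)b=v\xi,$$
where $\xi$ is a unit vector and $v$ is comparable to $|m|$.

Put $s=s_*+t/v$ with $|t|<2$. For $|x|\le L$,
$$\mathbf k(m+x)=q+t\xi+\mathbf k(x)|_{s=s_*}+O(M/N_n).$$
By Cauchy's estimate, $V^\flat$ and $\mu$ differ from their values at $s_*$ by $O(N_n^{-1/2})$. So the matrix of our cube differs from $H_{\Lambda_L}(q+t\xi)$, with all data frozen at $s_*$, by at most $N_n^{-1/3}\le\exp(-L^{\sigma/5})$.

By Proposition 4.1(ii), the resonant $s$ with $|s-s_*|\le1/v$ have measure at most $v^{-1}\exp(-L^{1/50})$. All resonant $s\in I_n$ are covered by $O(|m|)$ such intervals. Summing over $m$ and over the at most $33$ scales $L$ gives
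$$\operatorname{meas}(I_n\setminus I_{n+1})\le CN_{n+1}^4\exp(-M^{1/17150})\le1/N_n. \tag{4.2}$$

**Step 2: inverting on the next cube.** For $s\in I_{n+1}$, Proposition 4.1(i) shows that every $M$-cube in $\{N_n/4\le|m|\le N_{n+1}\}$ is good for $V^\flat$. Passing to $V^{(n)}$ and to $s\in\Omega_{n+1}$ changes the matrix entries by at most
$$e^{-10M}+C(N_{n+1}^4+r_n^{-1})\,r_{n+1}\le2e^{-10M}.$$
By Lemma A.1(ii), these cubes remain nearly good.

Suppose $(F'(U^{(n)})+\Pi)\psi=f$ on $\Lambda_{N_{n+1}}$. Fix $y$, and put
$$w(x)=e^{\rho_{n+1}|x-y|}|\psi(x)|,\qquad g(x)=e^{\rho_{n+1}|x-y|}|f(x)|.$$
For $|x|>N_n/2$, inequality (A.3) applies. For $|x|\le N_n/2$, use the identity (A.2) on the cube $\Lambda_{N_n}$, together with (c). Since $(\rho_n-\rho_{n+1})N_n/2\ge N_n^{0.9}$, this gives
$$w(x)\le T_n|\Lambda_{N_n}|\big(\|g\|_\infty+\exp(-N_n^{0.9})\|w\|_\infty\big).$$

The choice of $N_0$ ensures
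$$T_{n+1}|\Lambda_{N_{n+1}}|^2\le\exp(5N_n^{1/2}). \tag{4.3}$$
So in both regions the coefficient of $\|w\|_\infty$ is below $1/2$, and $\|w\|_\infty\le\frac12T_{n+1}\|g\|_\infty$. Taking $f=0$ and then $f=\delta_y$ shows that the inverse $G$ exists, with
$$|G(x,y)|\le\tfrac12T_{n+1}e^{-\rho_{n+1}|x-y|}.$$

**Step 3: the correction.** The matrix $G$ preserves $X$, where it inverts the restriction of $F'(U^{(n)})$. So $U^{(n+1)}=U^{(n)}+h$ satisfies (a) if
$$h=-G\big[F(U^{(n)})+(\chi+3U^{(n)})h^2+h^3\big]_{\Lambda_{N_{n+1}}}.$$
By (a), $F(U^{(n)})$ is the part of $\chi(U^{(n)})^2+(U^{(n)})^3$ outside $\Lambda_{N_n}$. Hence $\|F(U^{(n)})\|_{\rho_{n+1}}\le\exp(-N_n^{0.9})$.

By (4.3), the equation for $h$ is a contraction on the ball $\|h\|_{\rho_{n+1}}\le\exp(-N_n^{3/4})$ in $X$. Its fixed point is holomorphic in $s$ and real for real $s$. This gives (a) and (b) at step $n+1$. Lemma A.1(ii) and (4.3) give (c), which completes the induction.

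For $s\in\bigcap I_n$, the $U^{(n)}$ converge in $\|\cdot\|_1$ to a zero of $F$ within $O(\varepsilon^{10})$ of $U^{(0)}$. By Lemma 2.1(ii) and (4.2), the parameters satisfying (2.2) that we have removed have measure at most $C/N_0$. By Lemma 2.1(i), those violating (2.2) have measure at most $C\gamma$, and $\gamma$ is arbitrary. We have proved the following.

**Theorem 4.2 (Quasiperiodic super-hexagons and hexa-rolls).** *Fix one of the families (O), (T), (S), an interval $I$ as in §2.1, and a branch from §§4.1–4.3. For **every** sufficiently small $\varepsilon>0$ there is a set $I(\varepsilon)\subset I$, with*
$$\operatorname{meas}(I\setminus I(\varepsilon))\to0\quad\text{as }\varepsilon\to0,$$
*such that for $s\in I(\varepsilon)$ the map $\mathbf k$ is injective and (1.1) has the quasipattern solutions*
$$u(\mathbf x)=\sum_j2\varepsilon_j\big(Z_j+O(\varepsilon^{1/2})\big)\cos(\mathbf k_j\cdot\mathbf x+e_j\cdot\phi)+O(\varepsilon^2),\qquad\phi\in\mathbb R^4.$$
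*The last term contains none of the modes $\pm\mathbf k_j$, and $\sum|U_m|e^{|m|}\le C\varepsilon$.*

*More precisely, for each $\gamma$ and all $\varepsilon<\varepsilon_0(\gamma)$, the $s\in I\setminus I(\varepsilon)$ that satisfy (2.2) have measure at most $C(\log\varepsilon)^{-2}$.*

In (O), $\mu$ is a fixed multiple of $\varepsilon$ or $\varepsilon^2$, so no small value of $\mu$ of the appropriate sign is missed. For super-hexagons with $\chi\neq0$, both signs occur.

In (T), $\mu$ does not depend on $\varepsilon$. Choose a sequence $\varepsilon\to0$ along which $\operatorname{meas}(I\setminus I(\varepsilon))$ is summable. By the Borel–Cantelli lemma, almost every $\alpha\in I$ lies in all but finitely many of these sets $I(\varepsilon)$.

In (S), the map $\lambda\mapsto\mu$ converges in $C^1(I)$ to $\big((1-\lambda^2)/(1+\lambda^2)\big)^2$, which is a diffeomorphism of $(0,1)$. The same argument then applies to the images of the sets $I(\varepsilon)$. In this family, for $\chi\ne0$, $g_{44}$ is a rational function of $\lambda$ with a pole at $\lambda=1/2$, so it has finitely many zeros.

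Countably many intervals $I$ cover all but finitely many values of $s$. Using §4.1 and the second scaling of §4.2 when $\chi\ne0$, and §4.3 when $\chi=0$, we obtain the following.

**Theorem 4.3 (Prescribed parameter or prescribed angle).** *Let $\chi\in\mathbb R$.*

*(i) For every $\mu>0$ with $\mu\ne1$, and almost every $\alpha$, equation (1.1) has super-hexagon quasipatterns of arbitrarily small amplitude, with angle $\alpha$ and equal wavenumbers. It also has hexa-roll quasipatterns of arbitrarily small amplitude with angle $\alpha$, provided*
$$2\chi^2\Big(\frac2{1-\mu}+\frac1{(3+4\sqrt\mu)^2-\mu}\Big)\ne3 .$$

*(ii) For every $\alpha$, and almost every $\mu\in(0,1)$, equation (1.1) has super-hexagon and hexa-roll quasipatterns of arbitrarily small amplitude with angle $\alpha$. Their two wavenumbers tend to $(1\pm\sqrt\mu)^{1/2}$ as the amplitude tends to zero.*

**Remark 4.4.** Theorem 4.2 also gives the statement with the quantifiers in the order of [8, 9]. In (O), the pairs $(\varepsilon,\alpha)$ for which a solution with the stated bounds exists form a closed set, by compactness. Let $p_j(\alpha)$ be the proportion of $\varepsilon\in[2^{-j-1},2^{-j}]$ with no such solution. For large $j$, its integral over the angles satisfying (2.2) is $O(j^{-2})$. Hence $\sum p_j(\alpha)<\infty$ almost everywhere. So for almost every $\alpha$, the admissible $\varepsilon$ have density one at $0$.

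**Remark 4.5.** The value $\mu=1$ cannot be included when $\chi\ne0$. At this value, the spatial mean of (1.1) reads $\langle u^2(\chi+u)\rangle=0$. No nonzero quasiperiodic solution can then have $\sup|u|<|\chi|$.

## 5. Conclusion

Steady quasipatterns of the Swift–Hohenberg equation exist at every positive value of $\mu$ other than $1$. Every angle between the two lattices also occurs, once their wavenumbers may differ.

We have not prescribed $\mu$ and $\alpha$ at the same time, and our exceptional sets are not explicit. The results of [5, 8, 9] for particular angles with equal wavenumbers, such as $\alpha=\pi/6$, therefore do not follow from ours. We have not treated the triangular patterns of [9], or stability. The count in Appendix B uses the fact that the quasilattice has rank four, so three or more lattices would need a further idea.

## Appendix A. Inverses on nested cubes

In this appendix the diagonal entries and $V$ may be complex. Let $\Lambda$ be an $L$-cube. Both parts of the first lemma follow from the Neumann series.

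**Lemma A.1.** *(i) If $|P(q+\mathbf k(x))|\ge d\ge2\sum_{|m|\le2L}|V_m|e^{c|m|}$ on $\Lambda$, then $|G_\Lambda(x,y)|\le2d^{-1}e^{-c|x-y|}$.*

*(ii) Suppose a matrix on $\Lambda$ has an inverse with entries at most $Te^{-c|x-y|}$. After a perturbation with entries at most $(2T|\Lambda|^2)^{-1}e^{-c|x-y|}$, the same holds with $2T$ in place of $T$.*

Let $M\le L$ be a large scale and let $1\le c\le c_M-\frac12M^{\theta-1}$. Suppose that
$$\sum_{|m|\le2L}|V_m|e^{c|m|}\le1,\qquad\sum_{M/2\le|m|\le2L}|V_m|e^{c|m|}\le e^{-M^\theta/4}. \tag{A.1}$$
We use this in two cases.

* In §4.4, $\|V\|_{c_M}\le1$ and $c=c_{M^+}$.
* In the appendices, $\|V\|_*\le1$, $L>M$ is a scale and $c=c_L$. Here (A.1) holds because $c_L|m|\le|m|+2|m|^\theta$ for $|m|\le2L$.

For $x\in\Lambda$, choose an $M$-cube $\Lambda(x)\subset\Lambda$ containing all points of $\Lambda$ within distance $M$ of $x$. If $H_\Lambda\psi=f$ on $\Lambda(x)$, then
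$$\psi(x)=\sum_{y\in\Lambda(x)}G_{\Lambda(x)}(x,y)\Big(f(y)-\sum_{y'\in\Lambda\setminus\Lambda(x)}V_{y-y'}\psi(y')\Big). \tag{A.2}$$

Let $\varphi$ be $c$-Lipschitz, and put $w=e^\varphi|\psi|$ and $g=e^\varphi|f|$. In the double sum, either $|x-y|\ge M/2$ or $|y-y'|\ge M/2$. Each alternative gains a factor $e^{-M^\theta/4}$, the first from $c_M-c$ and the second from (A.1). Since $\theta>\beta$, we find that if $\Lambda(x)$ is nearly good, then
$$w(x)\le e^{2M^\beta}\|g\|_\infty+e^{-M^\theta/5}\|w\|_\infty . \tag{A.3}$$

**Lemma A.2.** *Let $\|V\|_*\le1$, and let $M<L$ be large scales.*

*(i) If all $M$-cubes in $\Lambda$ are nearly good, then $|G_\Lambda(x,y)|\le2\exp(2M^\beta-c_L|x-y|)$.*

*(ii) If $L=M^+$ and $\Lambda$ is bad but not resonant, then $\Lambda$ contains at least $(L/M)^{0.9}$ disjoint bad $M$-cubes.*

*Proof.* (i) Apply (A.3) with $\varphi(x)=c_L|x-y|$, first with $f=0$ and then with $f=\delta_y$.

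(ii) Take a maximal disjoint family of bad $M$-cubes in $\Lambda$, with centers $m^1,\dots,m^n$. Every point of $\mathcal B=\{x:\Lambda(x)\text{ is bad}\}$ lies within $3M$ of some $m^i$. Fix $y$. Let $E\subset\mathbb R$ be the $4M$-neighborhood of the numbers $|m^i-y|$, and set
$$\varphi(x)=c_L\operatorname{meas}\big([0,|x-y|]\setminus E\big)\ \ge\ c_L|x-y|-16nM .$$
This function is $c_L$-Lipschitz, and is constant within distance $M$ of each point of $\mathcal B$. For $\psi=G_\Lambda\delta_y$,
$$H_\Lambda(e^\varphi\psi)(x)=\delta_y(x)+\sum_{x'}V_{x-x'}\big(e^{\varphi(x')}-e^{\varphi(x)}\big)\psi(x').$$

Each summand is at most $|V_{x-x'}|e^{c_L|x-x'|}w(x')$. For $x'\notin\mathcal B$ we bound $w(x')$ by (A.3). For $x'\in\mathcal B$ the summand vanishes unless $|x-x'|>M$, and we use (A.1). So the right side is at most $2e^{2M^\beta}+2e^{-M^\theta/5}\|w\|_\infty$.

The $\ell^\infty$ operator norm of $G_\Lambda$ is at most $|\Lambda|^{1/2}\exp(L^{4/5})\le e^{M^\beta}$. Hence $\|w\|_\infty\le4e^{3M^\beta}$, and
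$$|G_\Lambda(x,y)|\le\exp\big(16(n+1)M-c_L|x-y|\big).$$
Since $\Lambda$ is bad, $16(n+1)M>L^\beta\ge M^{1.188}$. The claim follows because $(L/M)^{0.9}\le2M^{0.18}$. ∎

## Appendix B. Counting bad cubes

From now on (2.2) holds, and $V$ is real and even with $\|V\|_*\le1$. Constants may depend on $\gamma$.

Let $B_L$ be the set of $q\in\mathbb R^2$ for which $\Lambda_L$ is bad. The $L$-cube centered at $m$ is bad for $H(q)$ exactly when $q+\mathbf k(m)\in B_L$. We will prove by induction on the scale that
$$\text{every line meets }B_L\text{ in a set of length at most }\exp(-L^\sigma). \tag{B.1}$$
Write $[x]$ for the largest scale not exceeding $x$, so that $[x]\ge(x/2)^{5/6}$.

**Lemma B.1.** *Fix $A>1$. Let $M<L\le M^A$ be scales, with $M$ large depending on $A$ and $\gamma$. Assume (B.1) at the scales $M$ and $M'=[M^{\sigma/2}]$. Then, for every $q$, an $L$-cube contains at most $M^{42}L^{3/4}$ bad $M$-cubes.*

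*Proof.* Put $\eta=\exp(-M^\sigma)$ and $\ell=L^{-2}$, so that $\eta\ll\ell$. By (2.2), $|\mathbf k(m)|\ge\ell$ for $0<|m|\le2L$.

*Step 1: the bad set lies near an algebraic curve.* Let $D(q)$ and $C_{xy}(q)$ be the determinant and cofactors of $H_{\Lambda_M}(q)$. Let $\mathcal Z$ be the real zero set of
$$D\prod_{x,y}\big(C_{xy}^2-e^{2M^\beta-2c_M|x-y|}D^2\big).$$
This polynomial has degree $d\le M^{13}$, and its leading form is a nonzero multiple of a power of $q\cdot q$. By Lemma A.1(i), $\mathcal Z\subset\{|q|\le CM\}$. The boundary of $B_M$ lies in $\mathcal Z$. So by (B.1), every point of $B_M$ is within $\eta$ of $\mathcal Z$.

We cut $\mathcal Z$ into convex pieces, as in [2]. On each irreducible component, mark the singular points, the points of zero curvature, and the points of slope $0$, $\pm1$ or $\infty$. No component contains a line, so Bézout's theorem gives $O(d^2)$ marked points. The vertical lines through them cut the components into $O(d^3)$ pieces, hence at most $M^{40}$. Each piece is a point, or the graph over one of the axes of a convex or concave function with slope at most $1$ in modulus.

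*Step 2: no segment of length $\ell/2$ lies within $18\eta$ of $\mathcal Z$.* Suppose there is such a segment. Since $(2M+1)^4\exp(-M'^\sigma)<\ell/2$, it contains a point at which all $M'$-cubes in $\Lambda_M$ are good. Moving this point by at most $18\eta$ changes the diagonal by $O(M^3\eta)$, so these cubes stay nearly good by Lemma A.1(ii). By Lemma A.2(i), all the inequalities (4.1) for $\Lambda_M$ then hold strictly. The moved point cannot lie in $\mathcal Z$, which is a contradiction.

*Step 3: successive differences are distinct.* Fix one arc. Let $m^1,\dots,m^n$ be the sites of the $L$-cube for which $q+\mathbf k(m^i)$ is within $\eta$ of a point $p_i$ of the arc. Order them by the abscissae $t_i$ of the $p_i$. Then $t_{i+1}-t_i\ge\ell/2$.

Suppose that $m^{i+1}-m^i=m^{j+1}-m^j$ with $i<j$. Then
$$|p_i+p_{j+1}-p_{i+1}-p_j|\le4\eta.$$
Let $f(t)\geq0$ be the vertical distance between the arc and the chord from $p_i$ to $p_{j+1}$. It is concave and vanishes at both ends, so the last inequality gives $f(t_{i+1})+f(t_j)\le6\eta$. The same inequality gives $t_{j+1}-t_{i+1}\ge\frac12(t_{i+1}-t_i)$.

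By concavity, $f\le3f(t_{i+1})\le18\eta$ on $[t_i,t_{i+1}]$. This contradicts Step 2. So the $n-1$ differences $m^{i+1}-m^i$ are distinct.

*Step 4: few differences are short.* The arc has length $O(M)$. So at least half of the differences have $|\mathbf k|\le h:=CM/n$. If $2h\ge\kappa$, then $n\le CM$.

Otherwise, any two of these short differences have different $b$-components. By (2.2), those components are at least $(\kappa\gamma/2h)^{5/6}$ apart. They lie in a disc of radius $4L$, so
$$n\le C+CL^2(M/n)^{5/3}.$$
In both cases $n\le CML^{3/4}$. A piece that is a single point accounts for at most one site. Summing over the pieces proves the lemma. ∎

## Appendix C. Proof of Proposition 4.1

We first prove (i) and (ii) at a scale $L\ge L_*(\gamma)$, assuming (B.1) at the scales in $[L^{c},L)$. Here $c>0$ is an absolute constant, small enough that this range contains all the auxiliary scales used below. We then close the induction.

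### C.1. Proof of (i)

Let $M$ be the 32nd scale below $L$. Since $(6/5)^{32}=341.8\ldots$, we have $M^{341}\le L\le M^{343}$. If the cube is bad, then 32 applications of Lemma A.2(ii) give $(L/M)^{0.9}$ disjoint bad $M$-cubes inside it. Lemma B.1 then yields $L^{0.15}\le M^{42.9}$, that is, $L\le M^{286}$. This is a contradiction.

### C.2. Proof of (ii)

We use the following consequence of Cartan's estimate [12, Chapter I, Theorem 11]. Let $f$ be holomorphic with $|f|\le1$ on $|t-t_0|\le6R$, where $t_0$ is real, and let $|f(t_0)|\ge e^{-Y}$ with $Y>0$. Then for all $h>0$,
$$\operatorname{meas}\{t\in[t_0-R,t_0+R]:|f(t)|<e^{-hY}\}\le CRe^{-h}. \tag{C.1}$$

We may assume $|q|\le CL$, since otherwise the diagonal dominates and nothing is resonant. Put
$$L_2=[L^{\sigma/10}],\qquad L_1=[L_2^{\sigma/2}],\qquad \delta_1=e^{-L_1},\qquad R=\delta_1^2 .$$
The difference between $\hat H(t)$ and $H(t):=H_{\Lambda_L}(q+t\xi)$ is at most $\exp(-L_2^2)$.

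Divide $[-1,1]$ into intervals with lengths between $R/2$ and $R$. By (B.1), the $t$ for which $\Lambda_L$ contains a bad $L_2$-cube have measure at most $(2L+1)^4\exp(-L_2^\sigma)<R/2$. So each interval contains a point $t_0$ with no such cube. There, Lemma A.2(i) gives $\|\hat H(t_0)^{-1}\|\le e^{L_2}$.

By Lemma B.1, the bad $L_1$-cubes of $H(t_0)$ cover at most $n_0=L_1^{47}L^{3/4}$ sites. If $\psi$ vanishes on these sites, (A.3) with $\varphi=0$ gives
$$\|\psi\|_\infty\le2\exp(2L_1^\beta)\|H(t_0)\psi\|_\infty.$$
For such $\psi\neq0$ it follows that $\|\hat H(t_0)\psi\|_{\ell^2}>\delta_1\|\psi\|_{\ell^2}$. Hence $\hat H(t_0)$ has at most $n_0$ eigenvalues in $[-\delta_1,\delta_1]$.

Write $\hat H(t)$ in blocks $\hat H_{ij}$ with respect to the span of the corresponding eigenvectors and its orthogonal complement. For complex $|t-t_0|\le6R$,
$$\|\hat H(t)-\hat H(t_0)\|\le CL^3R\le\delta_1/2.$$
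Therefore $\|\hat H_{22}^{-1}\|\le2/\delta_1$, and the Schur complement $S=\hat H_{11}-\hat H_{12}\hat H_{22}^{-1}\hat H_{21}$ is holomorphic with $\|S\|\le2\delta_1\le1$. It follows that
$$|\det S|\le1,\qquad|\det S(t_0)|\ge e^{-n_0L_2}\ge\exp(-L^{0.76}),\qquad\|\hat H^{-1}\|\le\frac2{\delta_1}+\frac2{|\det S|}.$$

Resonance thus forces $|\det S|<\exp(-\frac12L^{0.8})$. Apply (C.1) with $Y=L^{0.76}$ and $h=\frac12L^{0.04}$, and sum over the $O(1/R)$ intervals. The total measure is at most $C\exp(-\frac12L^{0.04})\le\exp(-L^{1/50})$.

### C.3. Closing the induction

Take $\delta=\exp(-L_*^{343})$. For $L_*^{c}\le L\le L_*^{343}$, Lemma A.1(i) shows that $\Lambda_L$ is good unless $|P(q+\mathbf k(x))|<2e^{-L^\beta}$ for some $x\in\Lambda_L$. Along any line, $P$ is a monic quartic in arc length. So these $q$ have length at most $CL^4e^{-L^\beta/4}$, and (B.1) holds at these scales when $L_*$ is large.

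Now let $L>L_*^{343}$, and assume (B.1) at all scales in $[L_*^c,L)$. Then (i) holds at scale $L$, and (ii) holds at each scale in $[L^{1/343},L]$. By (i), if $q\in B_L$ then one of $O(L^4)$ subcubes of $\Lambda_L$ is resonant, and this requires $|q|\le CL$. By (ii) with $\hat H=H$, every line meets $B_L$ in a set of length at most
$$CL^5\exp(-L^{1/17150})\le\exp(-L^\sigma).$$
This proves (B.1) at all scales from $L_*^c$ on, and with it the proposition. ∎
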